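\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.}~}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\covol}{covol}

\title{The Gaussian mass inequality for unimodular lattices of minimum norm at least $2+n/1000$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A conjecture of Regev and Stephens-Davidowitz predicts that no unimodular
lattice of rank $n$ has larger Gaussian mass than $\Z^n$, at any scale.
Shi, Dai and Sol\'e proved this for extremal lattices, whose minimum norm is
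about $n/12$, and on average for Constructions $A_4$ and $A_6$.
We prove the strict inequality, at every scale, for every unimodular lattice
of minimum norm at least $2+n/1000$. Shorter vectors are allowed if their
inner products have a common divisor greater than one. As a result, all but
an exponentially small proportion of the codes in the $A_4$ and $A_6$
ensembles satisfy the inequality individually. The proof is a maximum
principle on the cone of positive definite forms.
\end{abstract}

\noindent{\bf Math Sc. Classification (2020):} 11H06, 11F27, 11H71, 94B05

\section{Introduction}
The Gaussian mass of a lattice $L\subseteq\R^n$ at the scale $t>0$ is
\[
G_L(t)=\sum_{w\in L}e^{-\pi t(w,w)} .
\]
For the integer lattice it equals $\vartheta_3(q)^n$, where $q=e^{-\pi t}$
and $\vartheta_3(q)=\sum_{m\in\Z}q^{m^2}$. In their work on reverse Minkowski
theorems, Regev and Stephens-Davidowitz asked whether
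\begin{equation}\label{eq:conj}
G_L(t)\le G_{\Z^n}(t),\qquad t>0,
\end{equation}
for all stable lattices \cite{annals} and for all integral lattices
\cite{integral}. Unimodular lattices, by which we mean lattices with $L=L^*$,
belong to both classes. For them the ratio of the two sides of
\eqref{eq:conj} is the secrecy function of wiretap coding \cite{sec}.

Inequality \eqref{eq:conj} is proved in \cite{annals} for extreme values of
$t$, and an analogue for the Epstein zeta function is proved in \cite{ERS}.
The recent approach of Letwin, Reis and Rothvoss \cite{LRR} to reverse
Minkowski theorems works up to a universal dilation. Kominers established
\eqref{eq:conj} at all scales for Construction~A lattices of binary self-dual
codes \cite{SDK}, and for unimodular lattices of rank at most $32$ and even
unimodular lattices of rank $40$ \cite{SDK2}.

The closest earlier work is that of Shi, Dai and Sol\'e \cite{SDS}. They prove
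\eqref{eq:conj} for extremal unimodular lattices of both types, that is, for
minimum norm $2\lfloor n/24\rfloor+2$ (or $3$ when $n=23$). Their proofs use
modular forms and depend on extremality. They also prove \eqref{eq:conj} on
average over the lattices of free self-dual $\Z_4$-codes and of self-dual
$\Z_6$-codes.

Call a vector of a lattice of rank $n$ \emph{short} if its norm $(w,w)$ is
less than $2+n/1000$. We obtain \eqref{eq:conj}, strictly and at every scale,
in the following cases.
\begin{itemize}
\item $L$ is unimodular and has no nonzero short vector. This covers all
extremal lattices of rank at least $23$, and lowers the required minimum from
about $n/12$ to about $n/1000$. It also covers every unimodular lattice of
minimum at least $3$ up to rank $1000$, and every even unimodular lattice
without roots up to rank $2000$.
\item More generally, $L$ is unimodular and some integer $m\ge2$ divides all
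inner products of short vectors.
\item $L$ comes by Construction~A from a self-dual $\Z_M$-code of minimum
Euclidean weight at least $M(2+n/1000)$, or from any code outside an
exponentially small part of the $A_4$ and $A_6$ ensembles of \cite{SDS}.
\end{itemize}
We do not prove \eqref{eq:conj} for all unimodular lattices.
Remark~\ref{rem:limit} relates the constant $1000$ to that problem.

Two ingredients are due to Regev and Stephens-Davidowitz. One is the
duplication argument of \cite{RSD2017}, which gives correlation inequalities
for discrete Gaussians. The other is the plan of maximizing over quadratic
forms and excluding an interior maximum, as in \cite{annals,ERS}. We exclude
the maximum by coupling the lattice to its dual through a periodic shear and
studying a variational problem for increasing paths of matrices.

Section~\ref{sec:prelim} contains the correlation inequalities.
Section~\ref{sec:var} treats the variational problem, and
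Section~\ref{sec:comp} turns it into a comparison principle. The main theorem
is proved in Section~\ref{sec:main} and applied to codes in
Section~\ref{sec:codes}. Section~\ref{sec:concl} records what remains open.

\section{Preliminaries}\label{sec:prelim}
For a symmetric matrix $A$ we write $A[w]=(Aw,w)$. The symbol $\preceq$
denotes the semidefinite order, and $\|\cdot\|$ is the Frobenius norm. Let $K$
be a lattice of rank $k$, and let $A\succ0$ be a form on its span. The
\emph{discrete Gaussian} attached to $(K,A)$ is the random vector $w\in K$
with weights proportional to $e^{-A[w]}$. Put
\[
F_K(A)=\log\sum_{w\in K}e^{-A[w]},\qquad \Sigma_K(A)=\E\,ww^T,\qquad
f(z)=\E\cos 2(w,z).
\]
The function $F_K$ is convex, with gradient $-\Sigma_K$. Poisson summation
gives
\begin{equation}\label{eq:poisson}
\sum_{x\in\pi K^*}e^{-A^{-1}[x+z]}
=\frac{\covol(K)\sqrt{\det A}}{\pi^{k/2}}\,e^{F_K(A)}f(z).
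\end{equation}
Thus $0<f\le1$, and a translate of a lattice never has more Gaussian mass than
the lattice itself.

For a quartic form $P$, let $\kappa(P)=\E P(w)-\E P(\tilde w)$, where
$\tilde w$ is the continuous centered Gaussian vector with covariance
$\Sigma=\Sigma_K(A)$. For symmetric $H_1,H_2$, Wick's formula gives
\begin{equation}\label{eq:wick}
\Cov(H_1[w],H_2[w])=\kappa(H_1[w]H_2[w])+2\tr(H_1\Sigma H_2\Sigma).
\end{equation}
The next lemma follows from the method of \cite{RSD2017}. We include the
proof in the form that we need.

\begin{lem}\label{lem:corr}
\begin{enumerate}
\item[(i)] If $P$ is a sum of squares of quadratic forms, then
$\kappa(P)\ge0$.
\item[(ii)] Let $x\in\pi K^*$ have weights proportional to $e^{-A^{-1}[x+z]}$,
and put $X=A^{-1}(x+z)$. Then $\Cov X\succeq\frac12A^{-1}-\Sigma_K(A)$, with
equality for $z=0$. In particular $\Sigma_K(A)\preceq\frac12A^{-1}$.
\item[(iii)] If $K$ is integral and $A\succeq\pi I$, then
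$\Sigma_K(A)\preceq\frac1{4\pi}I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w'$ be an independent copy of $w$, and put $u=w+w'$, $v=w-w'$. These two
vectors have the same class $j\in K/2K$. Since
$2A[w]+2A[w']=A[u]+A[v]$, they are independent, symmetric and identically
distributed once $j$ is given.

(i) We have $H[u]H[v]=(H[w]+H[w'])^2-4(Hw,w')^2$. Taking expectations and
subtracting $(\E H[u])^2$ gives
\[
0\le\Var\E(H[u]\mid j)=2\Var H[w]-4\tr(H\Sigma H\Sigma)=2\kappa(H[w]^2).
\]

(ii) Put $f_j(z)=\E(\cos(u,z)\mid j)$. Then $f(z)f(h)=\E f_j(z+h)f_j(z-h)$,
and in particular $f(z)=\E f_j(z)^2$. The Cauchy--Schwarz inequality gives
$f(z)^2f(h)^2\le f(z+h)f(z-h)$. Letting $h\to0$, we get
\begin{equation}\label{eq:hess}
\nabla^2\log f(z)\succeq\nabla^2\log f(0)=-4\Sigma .
\end{equation}
By \eqref{eq:poisson}, the left side equals $4\Cov X-2A^{-1}$.

(iii) By (i) and \eqref{eq:wick}, two semidefinite forms are nonnegatively
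correlated. Hence $\Sigma_K(A)$ decreases as $A$ increases, and we may take
$A=\pi I$. Apply \eqref{eq:hess} to the discrete Gaussian on $K^*$. As
$\nabla^2f/f\succeq\nabla^2\log f$, it gives
\[
\E[ww^T\cos2(w,z)]\preceq\E[\cos2(w,z)]\,\Sigma_{K^*}(\pi I).
\]
Summing over $z\in\pi K^*/\pi K$ restricts $w$ to $K$, so
$\Sigma_K(\pi I)\preceq\Sigma_{K^*}(\pi I)$. By the equality case of (ii),
these two matrices add up to $\frac1{2\pi}I$.
\end{proof}

\section{A variational inequality}\label{sec:var}
In this section $K$ has rank $k\ge1$, the form $A$ is fixed, and we write
$F=F_K$ and $\Sigma=\Sigma_K(A)$.

\subsection{The action and its extremals}
For $a\in\R$ and $B\succ0$, define
\[
\Phi(a,B)=\log\sum_{y\in\pi K^*}e^{-B[y]}f(ay).
\]
This function has period $1$ in $a$, is convex and decreasing in $B$, and
satisfies $0\le\Phi(a,B)\le\Phi(0,B)$. By \eqref{eq:poisson} it differs by a
constant from
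\[
\log\sum_{x,y\in\pi K^*}e^{-A^{-1}[x+ay]-B[y]} .
\]
Expectations in this subsection and the next refer to these weights on
$(x,y)$. Put $X=A^{-1}(x+ay)$ and $Y=\E\,yy^T=-\nabla_B\Phi$. The pair $(X,y)$
is a discrete Gaussian for the form $A\oplus B$. Lemma~\ref{lem:corr}(ii)
therefore gives
\begin{equation}\label{eq:covs}
\E XX^T\preceq\tfrac12A^{-1},\qquad Y\preceq\tfrac12B^{-1},\qquad
\Cov(X\mid y)\succeq\tfrac12A^{-1}-\Sigma .
\end{equation}

Fix $B_0\succ0$, $Q\succ0$ and $T>0$. For continuous, piecewise $C^1$ paths
$B(s)$ with $B(0)=B_0$ and $\dot B\succ0$, set
\[
J_a(B)=\int_0^T\bigl(\log\det\dot B+\Phi(a,B)\bigr)\,ds-\tr QB(T),\qquad
v(a)=\sup_BJ_a(B).
\]
The Euler--Lagrange system is
\begin{equation}\label{eq:ode}
\dot B=\chi^{-1},\qquad \dot\chi=-Y(a,B),\qquad B(0)=B_0 .
\end{equation}
Along a solution, $\log\det\chi-\Phi(a,B)$ is constant and $\chi$ decreases.
With $\Phi_0=\Phi(0,B_0)$ it follows that
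\begin{equation}\label{eq:proper}
e^{-\Phi_0}\chi(0)\preceq\chi(s)\preceq\chi(0).
\end{equation}
So every initial value $\chi(0)\succ0$ gives a solution on all of $[0,T]$.

\begin{lem}\label{lem:exist}
The supremum $v(a)$ is attained by a solution of \eqref{eq:ode} with
$\chi(T)=Q$.
\end{lem}

\begin{proof}
Given a path $B$, put $\chi(s)=Q+\int_s^TY(a,B(s_1))\,ds_1$. Let $\tilde B$ be
the path with derivative $\chi^{-1}$. Convexity of $\Phi$ and integration by
parts give
\[
J_a(\tilde B)-J_a(B)\ge\int_0^T
\bigl(\tr\chi\dot B-k-\log\det\chi\dot B\bigr)\,ds\ge0,
\]
and the integral vanishes only if $\tilde B=B$. Since
$0\preceq Y\preceq\frac12B_0^{-1}$, all the paths $\tilde B$ lie in a fixed
$C^1$-compact set of admissible paths. Hence a maximizer exists, and it
satisfies $\tilde B=B$.
\end{proof}

\subsection{The second variation}
\begin{prop}\label{prop:concave}
For $0\le a\le1$ we have $v(0)-v(a)\le2a(1-a)\tr Q\Sigma$.
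\end{prop}

\begin{proof}
Consider a smooth one-parameter family of solutions of \eqref{eq:ode}. A prime
denotes the derivative in the parameter, and we assume that $a'$ is constantly
$0$ or constantly $1$. Note that $B'(0)=0$. Put
\[
\xi=\chi^{1/2}\bigl(a'X+\tfrac12B'y\bigr),\quad \eta=\chi^{-1/2}y,\quad
C=\E\,\xi\eta^T,\quad N=\chi^{-1/2}\chi'\chi^{-1/2},
\]
and
\[
S=\tr(\E\xi\xi^T\,\E\eta\eta^T),\qquad
\mathcal E=\E|\xi|^2-\tfrac12a'^2\tr\chi A^{-1}+\tfrac14\tr\chi'B' .
\]
The exponent $A^{-1}[x+ay]+B[y]$ has derivative $|\eta|^2$ in $s$ and
derivative $2(\xi,\eta)$ in the parameter. Also
$\dot B'=-\chi^{-1}\chi'\chi^{-1}$ and $\dot\chi'=-Y'$. Therefore
\begin{align*}
\tfrac{d}{ds}\E|\xi|^2&=-S-\tr NC-\Cov(|\xi|^2,|\eta|^2),\\
\tfrac{d}{ds}\bigl(-\tfrac12a'^2\tr\chi A^{-1}\bigr)&=\tfrac12a'^2\tr YA^{-1},\\
\tfrac{d}{ds}\bigl(\tfrac14\tr\chi'B'\bigr)
 &=\Cov\bigl(\tfrac12B'[y],(\xi,\eta)\bigr)-\tfrac14\|N\|^2,\\
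\tfrac12a'\bigl(\E(X,y)\bigr)'
 &=\tfrac12a'^2\tr YA^{-1}-\Cov\bigl(a'(X,y),(\xi,\eta)\bigr).
\end{align*}
We have $a'(X,y)+\frac12B'[y]=(\xi,\eta)$, and by \eqref{eq:wick}
\begin{align*}
\Cov(|\xi|^2,|\eta|^2)&=\kappa(|\xi|^2|\eta|^2)+2\|C\|^2,\\
\Var\,(\xi,\eta)&=\kappa((\xi,\eta)^2)+S+\tr C^2 .
\end{align*}
Combining these identities, we obtain
\begin{align}
\tfrac12a'\bigl(\E(X,y)\bigr)'-\dot{\mathcal E}
&=\kappa\bigl(|\xi|^2|\eta|^2-(\xi,\eta)^2\bigr)
 +2\|C\|^2-\tr C^2+\tr NC+\tfrac14\|N\|^2\notag\\
&\ge\|C+\tfrac12N\|^2 .\label{eq:second}
\end{align}
The last step uses $\tr C^2\le\|C\|^2$, Lemma~\ref{lem:corr}(i), and
Lagrange's identity
$|\xi|^2|\eta|^2-(\xi,\eta)^2=\sum_{i<j}(\xi_i\eta_j-\xi_j\eta_i)^2$.

First let $a'=0$, and suppose that $\chi'(T)=0$. Then
$\mathcal E(0)=0\le\mathcal E(T)$, so \eqref{eq:second} forces $N=-2C$ for all
$s$. At $s=0$ we have $C=0$, and hence $\chi'(0)=0$. Thus
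$\chi(0)\mapsto\chi(T)$ is a local diffeomorphism of the positive definite
cone. It is proper by \eqref{eq:proper}, so it is a covering map. The cone is
convex, so it is a diffeomorphism. Consequently the solution with $\chi(T)=Q$
is unique and depends smoothly on $a$. By Lemma~\ref{lem:exist} it is the
maximizer.

Now apply \eqref{eq:second} to this family of maximizers, with $a'=1$. By
\eqref{eq:covs},
\[
\mathcal E(0)\le0,\qquad
\mathcal E(T)\ge\E\tr Q\Cov(X\mid y)-\tfrac12\tr QA^{-1}\ge-\tr Q\Sigma .
\]
Each path is critical, so
$v'(a)=\int_0^T\partial_a\Phi\,ds=-2\int_0^T\E(X,y)\,ds$. Hence
\[
v''(a)\le4\bigl(\mathcal E(0)-\mathcal E(T)\bigr)\le4\tr Q\Sigma .
\]
Since $v(1)=v(0)$ by periodicity, the proposition follows.
\end{proof}

\subsection{Small shears}
Letting $a\to0$ removes the dual lattice from the inequality, and only the
covolume remains. Put
\[
\Omega=\sqrt\pi\,k\left(\frac{\det\Sigma}{\covol K}\right)^{1/k}.
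\]

\begin{prop}\label{prop:paths}
Let $\psi:[0,\infty]^k\to\R$ be continuous. Suppose that
$F(A+Z)-F(A)\le\psi(\beta_1,\dots,\beta_k)$ whenever $Z\succ0$ has eigenvalues
$\beta_1^{-2}\le\dots\le\beta_k^{-2}$. Then for all $R,\varepsilon>0$ there
are increasing bi-Lipschitz functions $\beta_i(\ell)$ on $[0,R]$, with
$\beta_i(0)=0$, such that
\begin{equation}\label{eq:paths}
\sum_i\log\frac{d\beta_i}{d\ell}+\psi(\beta)\ge-\varepsilon\quad\text{a.e.},
\qquad R\sum_i\log\frac{\beta_i(R)}R\le\Omega+\varepsilon .
\end{equation}
\end{prop}

\begin{proof}
Put $c_0=\log(\pi^{-k/2}\covol K)$. Poisson summation in $y$ gives
\begin{equation}\label{eq:flat}
\Phi(a,B)=c_0-\tfrac12\log\det B+\log\E\sum_{w'\in K}e^{-B^{-1}[w'+aw]},
\end{equation}
where $w$ is the discrete Gaussian of $(K,A)$. In particular
$\Phi(0,B)\ge c_0-\frac12\log\det B$. The term $w'=0$ contributes
$e^{F(A+a^2B^{-1})-F(A)}\ge e^{-F(A)}$ to the expectation. If
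$B\preceq c_1aI$ with $c_1$ fixed, the other terms contribute at most
$\E\sum_{w'\ne0}e^{-|w'+aw|^2/(c_1a)}$. This tends to $0$ as $a\downarrow0$,
by dominated convergence. Uniformly for such $B$, we get
\begin{equation}\label{eq:flat2}
\Phi(a,B)\le c_0-\tfrac12\log\det B+F(A+a^2B^{-1})-F(A)+o(1).
\end{equation}

Choose $Q=(\det\Sigma)^{1/k}\Sigma^{-1}$ and $B_0=a^4I$, and let $B$ maximize
$J_a$. The integrand $h=\log\det\dot B+\Phi(a,B)$ is constant along $B$. As
$\det Q=1$, it equals $\Phi(a,B(T))$. By \eqref{eq:proper} we have
$B(T)\succeq Te^{-\Phi_0}Q^{-1}$, so we may choose $T\ge1$ with $0\le h\le a$.
Let $\lambda_1\ge\dots\ge\lambda_k$ be the eigenvalues of $B(s)$, and put
\[
\nu=e^{(h-c_0)/k},\qquad \ell=\frac{\nu s}{2a},\qquad
\beta_i=\frac{\sqrt{\lambda_i}-a^2}{a},\qquad s_1=\frac{2aR}\nu .
\]
The $\beta_i$ are increasing and bi-Lipschitz, by Weyl's inequalities. For
small $a$ we have $s_1\le T$. Since $\dot B\preceq Q^{-1}$, we also have
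$B\preceq c_1aI$ on $[0,s_1]$, with $c_1$ independent of $a$.

For almost every $s$, the $\dot\lambda_i$ are the diagonal entries of $\dot B$
in a suitable orthonormal eigenbasis of $B$. Hadamard's inequality gives
\[
\frac{\det\dot B}{\sqrt{\det B}}\le
\prod_i\frac{\dot\lambda_i}{\sqrt{\lambda_i}}
=\nu^k\prod_i\frac{d\beta_i}{d\ell}.
\]
The eigenvalues of $a^2B^{-1}$ are $(\beta_i+a)^{-2}$, and $\psi$ is uniformly
continuous. Substituting \eqref{eq:flat2} into the definition of $h$ now gives
the first inequality in \eqref{eq:paths}, once $a$ is small.

For the second, replace $B$ on $[0,s_1]$ by
\[
\tilde B(s)=\Bigl(a^2I+\frac s{s_1}\bigl(B(s_1)^{1/2}-a^2I\bigr)\Bigr)^2,
\]
and use the new path as a competitor for $v(0)$. On $[0,s_1]$ its integrand is
at least
\[
c_0+\sum_i\log\frac{2a\beta_i(R)}{s_1}=h+\sum_i\log\frac{\beta_i(R)}R .
\]
On $[s_1,T]$ its integrand is at least $h$, because
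$\Phi(0,B)\ge\Phi(a,B)$. By Proposition~\ref{prop:concave},
\[
s_1\sum_i\log\frac{\beta_i(R)}R\le v(0)-v(a)\le2ak(\det\Sigma)^{1/k}.
\]
So $R\sum_i\log(\beta_i(R)/R)\le\nu k(\det\Sigma)^{1/k}=e^{h/k}\Omega$, which
is at most $\Omega+\varepsilon$ for small $a$.
\end{proof}

\section{A comparison principle}\label{sec:comp}
From now on we use the constants and functions
\[
c=2.0007,\quad \varrho=ce^{-\pi}=0.086458\ldots,\quad
b(\alpha)=\log(1+ce^{-\alpha}),\quad U(A)=\tr b(A).
\]
The function $b$ is positive, decreasing and convex, and $-b'\le b$. Since
$c>e^\pi/(4\pi-1)=2.000687\ldots$, we have
\begin{equation}\label{eq:boundary}
-b'(\pi)>\frac1{4\pi}.
\end{equation}
By Cauchy interlacing, restricting a form to a subspace does not increase $U$.
A \emph{pair} in $L$ consists of a sublattice $K\subseteq L$, of any rank, and
a form $A\succeq\pi I$ on the span of $K$. For $K=0$ we set $F_K=U=0$.

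\begin{thm}\label{thm:comp}
Let $L$ be an integral lattice of rank $n$, and let $x_*,\gamma\ge0$. Let
$\omega$ and $g$ be continuous, piecewise $C^1$ functions on $[0,\infty)$,
both equal to $\gamma$ on $[x_*,\infty)$. Assume that $\omega'\le1$, that
$0\le g'\le0.1$, and that
\begin{equation}\label{eq:calib}
g(x)+2.01\,x\log\frac{n\varrho}x\;g'(x)\le\omega(x)
\end{equation}
wherever the derivatives exist. If the inequality
\begin{equation}\label{eq:barrier}
F_K(A)\le U(A)-\omega(U(A))
\end{equation}
holds for the pairs with $U(A)\le x_*$, then it holds for all pairs in $L$.
\end{thm}

\begin{proof}
\emph{Step 1: an interior maximum.}
Replace $L$ by $\sqrt\zeta L$, where $1<\zeta<-4\pi b'(\pi)$. This is possible
by \eqref{eq:boundary}. The hypothesis is preserved, and the conclusion for
$L$ follows on letting $\zeta\downarrow1$. By Lemma~\ref{lem:corr}(iii), every
pair with $K\ne0$ now satisfies
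\begin{equation}\label{eq:strict}
\covol K>1,\qquad \Sigma_K(A)\prec-b'(\pi)I .
\end{equation}

The function $\Psi(x)=x-\omega(x)$ is nondecreasing. We claim that
$F_K(A)-\Psi(U(A))$ attains its supremum over all pairs. For a symmetric
matrix $P$ with $0\preceq P\preceq\pi^{-1}I$, put
$A_P[w]=\sup_z(2(w,z)-P[z])$. This is the form $P^{-1}$ on the image of $P$,
and is $+\infty$ elsewhere. It is lower semicontinuous in $P$, and at least
$\pi|w|^2$. Hence $\log\sum_{w\in L}e^{-A_P[w]}$ is upper semicontinuous on a
compact set, while $U(A_P)$ is continuous. So the difference
$\log\sum_{w\in L}e^{-A_P[w]}-\Psi(U(A_P))$ has a maximizer $P$, and this
maximum is at least the value at any pair. Restrict $A_P$ to the span of
$K=L\cap\operatorname{im}P$. The sum is unchanged and $U$ does not increase,
which proves the claim.

Suppose that the maximum is positive, and let $(K,A)$ attain it. Then
$x_0=U(A)>x_*$, so $K$ has rank $k\ge1$ and $\Psi'=1$ near $x_0$. If $A$ had
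an eigenvector $e$ with eigenvalue $\pi$, then by \eqref{eq:strict} adding a
small positive multiple of $ee^T$ would increase the difference. Thus
$A\succ\pi I$, and $\Sigma_K(A)=-b'(A)$. Let
$\alpha_1\le\dots\le\alpha_k$ be the eigenvalues of $A$. Those of
$\Sigma_K(A)$ are $p_i=-b'(\alpha_i)$.

\emph{Step 2: the path.}
For $\beta\in[0,\infty]^k$, put
\[
z_i=\beta_i^{-2},\quad x_i=b(\alpha_i+z_i),\quad x=\sum_ix_i,\quad
\phi_i(\beta_i)=e^{x_i-b(\alpha_i)}=1-p_i(1-e^{-z_i}).
\]
Let $Z\succ0$ have eigenvalues $z_1\le\dots\le z_k$. By Ky Fan's theorem, the
spectrum of $A+Z$ is majorized by $(\alpha_i+z_i)_i$. As $b$ is convex,
$U(A+Z)\le x$. Maximality gives
\[
F_K(A+Z)-F_K(A)\le\Psi(x)-\Psi(x_0)
=\sum_i\log\phi_i(\beta_i)+\gamma-\omega(x).
\]
Apply Proposition~\ref{prop:paths} with $\psi$ equal to the right side, $R$
large, and $\varepsilon=R^{-2}$. Primes on $\beta_i$, $x_i$ and $r_i$ will
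denote derivatives in $\ell$, where
\[
r_i=\int_0^{\beta_i}\phi_i(s)\,ds,\qquad u_i=\frac{\ell r_i'}{r_i},\qquad
D=\sum_i(u_i-1-\log u_i).
\]
The first inequality in \eqref{eq:paths} says that
$\sum_i\log r_i'\ge\omega(x)-\gamma-\varepsilon$. Hence
\begin{equation}\label{eq:lower}
\frac d{d\ell}\Bigl(\ell\sum_i\log\frac{r_i}\ell\Bigr)
=\sum_i\log r_i'+D\ge\omega(x)-\gamma-\varepsilon+D .
\end{equation}

\emph{Step 3: the function $g$.}
Since $\phi_i$ is increasing, $r_i\le\beta_i\phi_i(\beta_i)$, and so
$\ell\beta_i'/\beta_i\le u_i$. Together with $-b'\le b$, this gives
$\ell x_i'\le2x_iz_iu_i$. From $x_i\le\varrho e^{-z_i}$ and Jensen's
inequality,
\[
x_iz_i\le\frac\varrho e<0.032,\qquad
\sum_ix_iz_i\le\sum_ix_i\log\frac\varrho{x_i}\le x\log\frac{n\varrho}x .
\]
For $u>0$ and $0\le\theta\le0.0064$ we have
\[
\theta u\le(u-1-\log u)-\log(1-\theta)\le(u-1-\log u)+1.005\,\theta .
\]
Use this with $u=u_i$ and $\theta=2g'(x)x_iz_i$, and sum over $i$. By
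\eqref{eq:calib},
\[
\frac d{d\ell}\bigl(\ell g(x)\bigr)
\le g(x)+2.01\,x\log\frac{n\varrho}x\;g'(x)+D\le\omega(x)+D .
\]
Subtract this from \eqref{eq:lower} and integrate over $[0,R]$. The boundary
terms at $0$ vanish, because $r_i/\ell$ is bounded above and below. Combining
the result with the second inequality in \eqref{eq:paths}, we find that at
$\ell=R$
\begin{equation}\label{eq:end}
R\sum_i\log\frac{\beta_i}{r_i}\le\Omega+R\bigl(\gamma-g(x)\bigr)+O(1/R).
\end{equation}

\emph{Step 4: the limit $R\to\infty$.}
All quantities are now evaluated at $\ell=R$. We have
$\sum_i\log(\beta_i/r_i)\ge-\sum_i\log\phi_i=x_0-x$, whereas
$\gamma-g(x)\le0.1(x_0-x)$. So \eqref{eq:end} forces $x\to x_0$. Therefore
$g(x)=\gamma$ for large $R$, and every $\beta_i$ tends to infinity. It follows
that
\[
\beta_i-r_i\longrightarrow p_i\int_0^\infty(1-e^{-1/s^2})\,ds=\sqrt\pi\,p_i .
\]
Also $\prod_i(\beta_i/R)\le1+o(1)$ by \eqref{eq:paths}. The
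arithmetic--geometric mean inequality gives
\[
R\sum_i\log\frac{\beta_i}{r_i}\ge\sum_i\frac R{\beta_i}(\beta_i-r_i)
\ge\sqrt\pi\,k\bigl(\det\Sigma_K(A)\bigr)^{1/k}-o(1).
\]
Comparing with \eqref{eq:end} and the definition of $\Omega$, we get
$\covol K\le1$. This contradicts \eqref{eq:strict}.
\end{proof}

For $x_*=\gamma=0$ and $\omega=g=0$ the hypothesis concerns only $K=0$. We
obtain the following preliminary bound.

\begin{coro}\label{cor:basic}
Every pair in an integral lattice satisfies $F_K(A)\le U(A)$.
\end{coro}

\section{Lattices with few short vectors}\label{sec:main}
\subsection{Statement and scope}
\begin{thm}\label{thm:main}
Let $L$ be an integral lattice of rank $n\ge1$. Suppose that some integer
$m\ge2$ divides $(w,w')$ for all $w,w'\in L$ of norm less than $2+n/1000$. In
particular, this holds if
\[
\min(L)\ge2+\frac n{1000}.
\]
Then $G_L(t)<G_{\Z^n}(t)$ for all $t\ge1$. If $L$ is unimodular, then
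$G_L(t)<G_{\Z^n}(t)$ for all $t>0$.
\end{thm}

There is no condition on the type or the shadow of $L$. The extremal lattices
that the theorem omits have rank at most $22$, and fall under \cite{SDK2}.

Corollary~\ref{cor:basic} alone does not give the theorem, since
$1+cq>\vartheta_3(q)$ for $0<q\le e^{-\pi}$. We first show that the hypothesis
improves that corollary when $U(A)$ is small. Theorem~\ref{thm:comp} then
carries a fixed fraction of the improvement to every scale. Put
\[
\mu=2+\Bigl\lceil\frac n{1000}\Bigr\rceil\ge3,\qquad
\bar x=\frac{\mu-1}{3.37},\qquad \delta=0.273(\mu-2).
\]
Then $0.46\le\delta/\bar x<1$. Norms are integers, so the short vectors are
exactly those of norm less than $\mu$.

\subsection{The gain from the short vectors}
\begin{lem}\label{lem:gain}
Under the hypothesis of Theorem~\ref{thm:main}, every pair in $L$ satisfies
$F_K(A)\le x-\Gamma(x)$, where $x=U(A)$ and
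\[
\Gamma(x)=\tfrac{21}{22}x-\log\bigl(1+e^{-\mu}(e^{3.37x}-1)\bigr).
\]
The function $\Gamma$ is concave, with $\Gamma(0)=0$,
$\Gamma(\bar x)\ge\delta$ and $\Gamma(1.39\bar x)\ge0$.
\end{lem}

\begin{proof}
By concavity of $\log(1+u)$, we have $b(\pi+s)\ge e^{-s}b(\pi)$ for $s\ge0$.
Here $b(\pi)=0.08292\ldots$. It follows that
$b(2\alpha)\le e^{-\pi}\varrho\,b(\alpha)/b(\pi)\le b(\alpha)/22$ for
$\alpha\ge\pi$.

Let $K_0$ be generated by the short vectors of $L$ that lie in $K$. The
lattice $K_0/\sqrt m$ is integral. Corollary~\ref{cor:basic} and interlacing
give
\begin{equation}\label{eq:short}
\log\sum_{w\in K_0}e^{-A[w]}\le U(mA)\le U(2A)\le x/22 .
\end{equation}

Next let $A_1$ be obtained from $A-I$ by raising every eigenvalue below $\pi$
to $\pi$. Integrate the bound $\Sigma_K(H)\preceq\frac12H^{-1}$ along the
segment from $A-I$ to $A_1$, and apply Corollary~\ref{cor:basic} at $A_1$.
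This gives the first inequality in
\begin{equation}\label{eq:heat}
F_K(A-I)\le U(A_1)+\frac12\log\frac{\det A_1}{\det(A-I)}\le3.41\,x .
\end{equation}
We check the second one eigenvalue at a time. If $\alpha\ge\pi+1$, then
$b(\alpha-1)\le e\,b(\alpha)$. If $\alpha=\pi+s$ with $0\le s\le1$, the
contribution is
\[
\varphi(s)=b(\pi)+\frac12\log\frac\pi{\pi-1+s}.
\]
The derivative of $e^s\varphi(s)$ has the sign of
$\varphi(s)-1/(2(\pi-1+s))$. This expression decreases, is positive at $0$,
and is negative at $0.336$. At its zero $s_0$ we have
\[
e^{s_0}\varphi(s_0)=\frac{e^{s_0}}{2(\pi-1+s_0)}
\le\frac{e^{0.336}}{2(\pi-0.664)}<0.2825<3.41\,b(\pi).
\]
Thus $\varphi(s)\le3.41e^{-s}b(\pi)\le3.41\,b(\alpha)$, as required.

A vector of $K\setminus K_0$ has norm at least $\mu$. So every $w\in K$
satisfies
\[
e^{-A[w]}\le(1-e^{-\mu})\mathbf 1_{K_0}(w)e^{-A[w]}+e^{-\mu}e^{-(A-I)[w]}.
\]
Sum over $w$, and use \eqref{eq:short}, \eqref{eq:heat} and
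$3.41-\frac1{22}<3.37$. This proves the bound on $F_K(A)$.

The function $\Gamma$ is concave because the logarithm of a positive sum of
exponentials is convex. We have
\[
\Gamma(\bar x)\ge0.2832(\mu-1)-\log(1+e^{-1}-e^{-\mu}).
\]
The right side exceeds $0.29$ for $\mu=3$ and $0.549$ for $\mu=4$. For
$\mu\ge5$ it exceeds $0.2832(\mu-2)-0.0301$. In each case it is at least
$\delta$. Finally, $1.39\cdot0.2832>0.39$, so
\[
\Gamma(1.39\bar x)\ge-\log\bigl(e^{-0.39(\mu-1)}+e^{-1}\bigr)
\ge-\log(e^{-0.78}+e^{-1})>0 .
\]
\end{proof}

\subsection{An explicit certificate}
Put $\tau_*=1.3588$, and define the continuous function
\[
\omega_1(\tau)=\begin{cases}
\tau,&0\le\tau\le1,\\
(1.39-\tau)/0.39,&1\le\tau\le\tau_*,\\
0.08,&\tau\ge\tau_* .
\end{cases}
\]
Set $\omega(x)=\delta\,\omega_1(x/\bar x)$, $x_*=\tau_*\bar x$ and
$\gamma=0.08\,\delta$.

\begin{prop}\label{prop:final}
Under the hypothesis of Theorem~\ref{thm:main}, inequality \eqref{eq:barrier}
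holds with this $\omega$ for every pair in $L$.
\end{prop}

\begin{proof}
By concavity, $\Gamma\ge\omega$ on $[0,x_*]$. So Lemma~\ref{lem:gain} gives
\eqref{eq:barrier} when $U(A)\le x_*$. Also $\omega'\le\delta/\bar x<1$. It
remains to supply the function $g$ of Theorem~\ref{thm:comp}.

Define $g_1$ by $g_1(0)=0$ and
\[
g_1'(\tau)=\frac1{12.42-2.01\log\tau}\quad(0<\tau<1),\qquad
g_1'(\tau)=\frac{\omega_1(\tau)-0.08}{11.42\,\tau}\quad(\tau>1).
\]
Then $0\le g_1'<0.1$. Jensen's inequality on $[0,1]$ and direct integration on
$[1,\tau_*]$ give
\[
g_1(\tau_*)\ge\frac1{14.43}
+\frac{\tau_*\log\tau_*-\tau_*+1}{0.39\cdot11.42}>0.069+0.012>0.08 .
\]
Hence $g(x)=\delta\min\{g_1(x/\bar x),0.08\}$ equals $\gamma$ for $x\ge x_*$,
and $0\le g'\le0.1$.

Since $n<3370\,\bar x$, we have $2.01\log(n\varrho/\bar x)<2.01\cdot5.68<11.42$.
So \eqref{eq:calib} follows once we know that
\[
\min\{g_1(\tau),0.08\}
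+\bigl(11.42+2.01\max\{0,-\log\tau\}\bigr)\tau g_1'(\tau)\le\omega_1(\tau).
\]
For $\tau>1$ this is immediate from the definition of $g_1'$. For $\tau<1$ the
function $g_1'$ is increasing, so $g_1(\tau)\le\tau g_1'(\tau)$, and the left
side is at most $\tau$.
\end{proof}

\subsection{Completion of the proof}
Let $t\ge1$, $q=e^{-\pi t}$ and $x=U(\pi tI)=n\log(1+cq)$. By
Proposition~\ref{prop:final},
\[
\log G_L(t)\le x-\omega(x).
\]
If $x\le\bar x$, then $\omega(x)\ge0.46\,x$. Since $0.54\,c<2$, we get
\[
\log G_L(t)\le0.54\,n\log(1+cq)<n\log(1+2q)<n\log\vartheta_3(q).
\]
If $x\ge\bar x$, then
$\omega(x)\ge\gamma=0.02184(\mu-2)\ge2.184\cdot10^{-5}\,n$. On the other hand,
\[
\log\frac{1+cq}{\vartheta_3(q)}\le\frac{0.0007q-2q^4}{1+2q}<2.15\cdot10^{-5}.
\]
The last inequality says that $0.000657q-2q^4<2.15\cdot10^{-5}$. It holds
because the maximum of this polynomial is
$\frac34\cdot0.000657\,(0.000657/8)^{1/3}<2.143\cdot10^{-5}$. So again
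$\log G_L(t)<n\log\vartheta_3(q)$.

If $L$ is unimodular, Poisson summation shows that $G_L(t)/G_{\Z^n}(t)$ is
unchanged under $t\mapsto1/t$. This proves Theorem~\ref{thm:main}.
\hfill$\Box$

\begin{rem}\label{rem:limit}
\normalfont
If $1000$ could be replaced by an arbitrarily large constant in
Theorem~\ref{thm:main}, then \eqref{eq:conj} would follow for all unimodular
lattices. Indeed, suppose that $G_L(t)\ge e^{2\eta}G_{\Z^n}(t)$ with $t\ge1$
and $\eta>0$. Choose $s$ and then $\varepsilon>0$ such that
$e^{\pi s\varepsilon}G_L(s)\le e^\eta$. Then $L^{\oplus N}$ has at most
$e^{\eta N}$ vectors of norm at most $\varepsilon N$. Take $N$ large and a
prime $p$ between $e^{\eta N}$ and $2e^{\eta N}$. A random sublattice of index
$p$ contains each nonzero such vector with probability less than $1/p$. So
some sublattice of index $p$ has minimum greater than $\varepsilon N$. Its
Gaussian mass is at least $G_L(t)^N/p>G_{\Z^{nN}}(t)$.
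\end{rem}

\section{Pointwise bounds for Construction A}\label{sec:codes}
For a self-dual code $C\subseteq\Z_M^n$ with $M\ge2$, the lattice
$A_M(C)=M^{-1/2}\{u\in\Z^n:u\bmod M\in C\}$ is unimodular. The Euclidean
weight of a word is the least norm of an integer vector that reduces to it.

\begin{coro}\label{cor:codes}
Let $C$ be a self-dual $\Z_M$-code of length $n$. Then
$G_{A_M(C)}(t)<G_{\Z^n}(t)$ for all $t>0$ in each of the following cases.
\begin{enumerate}
\item[(i)] Every nonzero codeword has Euclidean weight at least $M(2+n/1000)$.
\item[(ii)] $M=4$, the code is free, and every codeword that is nonzero modulo
$2$ has Euclidean weight at least $8+n/250$.
\item[(iii)] $M=6$, and for some $p\in\{2,3\}$ every codeword that is nonzero
modulo $p$ has Euclidean weight at least $12+6n/1000$.
\end{enumerate}
\end{coro}

\begin{proof}
We verify the hypothesis of Theorem~\ref{thm:main}. In case (i) the short
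vectors lie in $\sqrt M\Z^n$, so we take $m=M$. In case (ii) a short vector is
an integer vector $w$ with $2w\bmod4\in C$. As $C$ is free, $w\bmod2$ lies in
the residue code, which is self-orthogonal. So we take $m=2$. In case (iii) a
short vector has the form $pw/\sqrt6$, where $w\in\Z^n$ reduces modulo $6/p$
to a word of the self-dual code $C\bmod(6/p)$. The inner products
$p^2(w,w')/6$ are then divisible by $m=p$.
\end{proof}

The next corollary concerns the two ensembles over which \cite{SDS} averages.

\begin{coro}\label{cor:ensembles}
The inequality $G_{A_M(C)}(t)<G_{\Z^n}(t)$ holds simultaneously for all $t>0$
\begin{enumerate}
\item[(i)] for all but a proportion $2^{24}(0.9)^n$ of the free self-dual
$\Z_4$-codes with any given residue code;
\item[(ii)] for all but a proportion $2^{38}(0.74)^n$ of the self-dual
$\Z_6$-codes with any given binary component.
\end{enumerate}
\end{coro}

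\begin{proof}
At most $8^r\vartheta_3(1/8)^n\le8^r(1.2505)^n$ integer vectors have norm less
than $r$. In the first ensemble, a word that is nonzero modulo $2$ belongs to
$C$ with probability at most $2^{-n/2}$ \cite[Section~4.1]{SDS}. In the
second, a word that is nonzero modulo $3$ belongs to $C$ with probability at
most $3^{1-n/2}$ \cite[Lemma~2]{SDS}. Apply the union bound with $r=8+n/250$
and $r=12+6n/1000$ respectively, and then use Corollary~\ref{cor:codes}.
\end{proof}

It is noted in \cite[Remark~1]{SDS} that the averaged bound does not produce
one ternary component that works at all scales.
Corollary~\ref{cor:ensembles}(ii) shows that almost every ternary component
does, when $n$ is large.

\section{Conclusion}\label{sec:concl}
Extremality in the Gaussian mass inequality can be replaced by the condition
$\min(L)\ge2+n/1000$, and the averaged inequalities for Constructions $A_4$
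and $A_6$ hold code by code outside an exponentially small set.

We have not settled the inequality for all unimodular lattices, or for all
self-dual $\Z_4$-codes. Our comparison function $1+cq$ lacks the term $2q^4$
of $\vartheta_3(q)$. This costs a factor of about $1.000021$ per dimension,
and the hypothesis on short vectors is used only to recover that loss. A
version of Theorem~\ref{thm:comp} with $\vartheta_3(q)$ in place of $1+cq$
would remove the hypothesis.

\begin{thebibliography}{9}
\bibitem{ERS} Y. Eisenberg, O. Regev and N. Stephens-Davidowitz, A tight
reverse Minkowski inequality for the Epstein zeta function, arXiv:2201.05201.
\bibitem{SDK} S. D. Kominers, Majorization and Gaussian-mass maximality for
Construction-A lattices from binary self-dual codes, arXiv:2606.03482.
\bibitem{SDK2} S. D. Kominers, A sharp reverse Minkowski inequality for the
Gaussian mass of integral unimodular lattices through rank 32,
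arXiv:2606.01347.
\bibitem{LRR} B. Letwin, V. Reis and T. Rothvoss, Strongly log-concave
measures and lattices, arXiv:2610.29238.
\bibitem{sec} F. Oggier, P. Sol\'e and J.-C. Belfiore, Lattice codes for the
wiretap Gaussian channel: construction and analysis, arXiv:1103.4086.
\bibitem{RSD2017} O. Regev and N. Stephens-Davidowitz, An inequality for
Gaussians on lattices, \emph{SIAM J. Discrete Math.} 31 (2017), 749--757.
\bibitem{annals} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski
theorem, \emph{Ann. of Math.} 199 (2024), 1--49.
\bibitem{integral} O. Regev and N. Stephens-Davidowitz, A simple proof of a
reverse Minkowski theorem for integral lattices, arXiv:2306.03697.
\bibitem{SDS} M. Shi, X. Dai and P. Sol\'e, Gaussian mass inequalities for
lattices, arXiv:2611.19749.
\end{thebibliography}
\end{document}
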